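\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\P{\mathcal P}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\bP{\mathbf P}
\def\bE{\mathbf E}
\def\Sd{\mathcal S^{\downarrow}}
\def\ck{c_{\mathrm k}}
\def\ce{c_{\mathrm e}}
\def\nuc{\nu_{\mathit{Coag}}}
\def\nuf{\nu_{\mathit{Disl}}}
\def\tmix{t_{\mathrm{mix}}}
\def\TV{\mathrm{TV}}

\begin{document}

\title{Spectral gap and cutoff for exchangeable fragmentation-coalescence processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast exchangeable fragmentation-coalescence processes approach their equilibrium measure. Whatever the characteristics, the restriction of the process to $n$ integers has exactly the same spectral gap as its restriction to two integers. When coalescence and fragmentation are both quick, the total variation mixing time is $(1/(2\lambda)+o(1))\log n$ at every precision, where $\lambda$ is the Lyapunov exponent of a product of infinite random matrices. We give explicit conditions under which $\lambda$ is finite, so that there is cutoff. Our results cover the reversible dynamics of all the Poisson-Dirichlet laws $\mathrm{PD}(\alpha,\theta)$ with $0\le\alpha<1$.
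\end{abstract}

\textbf{A.M.S. Classification.} 60 J 25, 60 J 27, 60 G 09, 37 H 15.

\section{Introduction}

When clusters can both merge and break, one expects the two mechanisms to settle into an equilibrium. One then wants to know what this equilibrium looks like and how long it takes to get there. A natural setting for these questions is the class of exchangeable fragmentation-coalescence (EFC) processes introduced by Berestycki \cite{Ber}. These Markov processes on the partitions of $\N$ superpose an arbitrary exchangeable coalescent \cite{MS,Pit,Sch} and an arbitrary homogeneous fragmentation \cite{Bhom}. Berestycki proved that each of them converges in law to a unique equilibrium $\rho$, and gave conditions for $\rho$ to have infinitely many blocks and no dust.

Later work went in two directions. Kyprianou, Pagett, Rogers and Schweinsberg \cite{KPRS}, Foucart \cite{Fou} and Foucart and Zhou \cite{FZ} studied whether the number of blocks comes down from infinity or explodes. The equilibrium was identified in some cases, by Bertoin \cite{BPD} for a reversible family with Poisson-Dirichlet equilibria, and by Foutel-Rodier, Lambert and Schertzer \cite{FLS} for Kingman's coalescent with erosion. To our knowledge there is no general result on the speed of convergence. The usual tools are missing. The measure $\rho$ is unknown, the process is in general not reversible, and when $\rho$ has infinitely many blocks one cannot rely on regeneration at the trivial partition.

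\medskip

We prove two main results on the restriction of an EFC process to $\{1,\dots,n\}$. The first requires no assumption. Let $c$ be the rate at which two given integers are brought together and $f$ the rate at which they are separated. Then the spectral gap equals $c+f$ for every $n\ge2$, and the mixing time is $O(\log n)$.

The second concerns the processes which coalesce quickly and fragment quickly, in the terminology of \cite{Ber}. At every precision, their mixing time divided by $\log n$ converges to $1/(2\lambda)$. Here $\lambda$ is the typical rate at which the blocks of the stationary process decorrelate. We show that $\lambda$ is finite under mild conditions, and then the distance to equilibrium falls abruptly from $1$ to $0$. For a $\Lambda$-coalescent without dust, combined with a dislocation measure that diverges at least polynomially, this cutoff at a logarithmic time occurs if and only if $\int\log\frac1{1-x}\,\Lambda(dx)<\infty$.

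\medskip

The first result is an analogue of Aldous' spectral gap conjecture, proved by Caputo, Liggett and Richthammer \cite{CLR}. Reductions of a gap to one or two particles have been found for inclusion and exchange models on finitely many sites, see Kim and Sau \cite{KS} and Caputo, Quattropani and Sau \cite{CQS}. We share with these works the principle that quadratic quantities control those of higher order. We also use the representation of a consistent family of chains as independent particles moved by random kernels, which goes back to Le Jan and Raimond \cite{LJR}.

The closest predecessor of the second result is due to Crane and Lalley \cite{CL}, and has recently been refined in \cite{Gau}. They consider cut-and-paste chains, which have a bounded number of blocks, and prove cutoff under a density assumption. The idea of comparing a Lyapunov contraction with the sampling error $n^{-1/2}$ is theirs. In our setting there are infinitely many blocks and no density assumption, and two new problems appear. One must show that the small blocks do not retain information for longer than the large ones. One must also show that coalescence, which acts by singular matrices, does not erase information at a superexponential speed.

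Section 2 fixes the notation. The spectral gap is the subject of Section 3 and the mixing time that of Section 4. The longer proofs are gathered in Section 5.

\section{Preliminaries}

Let $\P$ and $\P_n$ be the sets of partitions of $\N$ and of $[n]=\{1,\dots,n\}$. We write $\mathbf 0$ for the partition into singletons and $\mathbf 1$ for the partition with one block. A sequence $\mathbf u=(u_1,\dots,u_n)$ defines $\pi(\mathbf u)\in\P_n$, in which $i\sim j$ if and only if $u_i=u_j$. The cardinal of $B\subseteq\N$ is $\#B$ and its asymptotic frequency is $|B|$. We use $\|\cdot\|$ for the $\ell^2$ norm of a sequence, and also for the $\ell^2$ norm of the atoms of a signed measure.

Let $\Sd$ be the set of sequences $x_1\ge x_2\ge\dots\ge0$ with sum at most $1$, and put
$$x_0=1-\sum_{j\ge1}x_j,\qquad w(x)=\sum_{j\ge1}x_j^2 .$$
To apply the \emph{$x$-paintbox} to a family of items, send each item independently to box $j$ with probability $x_j$, or to the dust with probability $x_0$. Items in the same box are grouped, and those in the dust stay alone.

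An EFC process $\Pi$ is specified by $\ck,\ce\ge0$ and by two measures $\nuc$ and $\nuf$ on $\Sd$, which do not charge $(0,0,\dots)$ and $(1,0,\dots)$ respectively, and for which
$$c:=\ck+\int w\,d\nuc<\infty,\qquad f:=2\ce+\int(1-w)\,d\nuf<\infty .$$
Its restriction $\Pi_{|[n]}$ is the Markov chain with the following moves.
\begin{itemize}
\item Each pair of blocks merges at rate $\ck$. At rate $\nuc(dx)$, the blocks are merged according to an $x$-paintbox.
\item Each integer is made a singleton at rate $\ce$. At rate $\nuf(ds)$, each block is split by applying an $s$-paintbox to its elements.
\end{itemize}
We write $P_t$ for the transition matrix of this chain, whatever $n$ is, and we allow any initial state. Throughout,
$$\gamma:=c+f>0 .$$

The process \emph{coalesces quickly} if $\ck>0$ or $\int(1-x_0)\,d\nuc=\infty$. It \emph{fragments quickly} if $\ce>0$ or $\nuf(\Sd)=\infty$. We use the following facts from \cite[Theorems 7--10]{Ber}. The ranked frequencies of the blocks form a Feller process on $\Sd$. There is a unique invariant law $\rho$ on $\P$, and it is exchangeable. If $\Pi$ fragments quickly, $\rho$-almost every partition has infinitely many blocks. If $\Pi$ coalesces quickly, the frequencies of the blocks sum to one $\rho$-almost surely.

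Let $\rho_n$ be the projection of $\rho$ on $\P_n$, and define
$$d_n(t)=\max_{\pi\in\P_n}\|P_t(\pi,\cdot)-\rho_n\|_{\TV},\qquad
\tmix(n,\varepsilon)=\inf\{t: d_n(t)\le\varepsilon\}.$$
There is \emph{cutoff} if $\tmix(n,\varepsilon)/\tmix(n,1-\varepsilon)\to1$ for all $\varepsilon\in(0,1)$.

\section{The spectral gap}

\begin{theorem}\label{gap}
Let $\Pi$ be any EFC process and let $n\ge2$.
\begin{enumerate}
\item For all $t\ge0$,
$$\tfrac12e^{-\gamma t}\le d_n(t)\le4n^3e^{-\gamma t}.$$
\item The generator of $\Pi_{|[n]}$ has the simple eigenvalue $0$ and the eigenvalue $-\gamma$. All its other eigenvalues have real part at most $-\gamma$. If $\rho$ is reversible and $c,f>0$, the spectral gap of $\Pi$ in $L^2(\rho)$ is $\gamma$.
\item Given $x,x'\in\Sd$ and $t\ge0$, the values $X(t)$ and $X'(t)$ of the ranked frequency processes started from $x$ and $x'$ can be coupled so that
$$\E\|X(t)-X'(t)\|^2\le e^{-\gamma t}\|x-x'\|^2 .$$
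\end{enumerate}
\end{theorem}

The theorem rests on an inequality that involves neither time nor the form of the jumps. Call \emph{exchangeable kernel} a family $Q=(Q_n)$ of stochastic matrices on the sets $\P_n$ with two properties. Each $Q_n$ commutes with the permutations of $[n]$. For each $\pi\in\P_{n+1}$, the image of $Q_{n+1}(\pi,\cdot)$ under restriction to $[n]$ is $Q_n(\pi_{|[n]},\cdot)$. Note that $\det Q_2=Q_2(\mathbf 1,\mathbf 1)-Q_2(\mathbf 0,\mathbf 1)$.

\begin{proposition}\label{two}
For every exchangeable kernel and all $\pi,\pi'\in\P_n$,
$$\|Q_n(\pi,\cdot)-Q_n(\pi',\cdot)\|_{\TV}\le4n^3\det Q_2 .$$
\end{proposition}

\begin{proof}
By Kolmogorov's theorem, $Q$ acts on the partitions of any countable set. Apply it to the partition of $\N\times\N$ into the rows $\{a\}\times\N$. Give independent uniform labels in $[0,1]$ to the resulting blocks, and let $U_{a,i}$ be the label of the block of $(a,i)$. The law of this array is invariant under finite permutations within rows. By de Finetti's theorem for partially exchangeable sequences \cite[Section 3]{Ald}, there are random probability measures $K_a$, $a\in\N$, given which the $U_{a,i}$ are independent with laws $K_a$.

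Let $F:\P_n\to[0,1]$ and $\mathbf a\in\N^n$. Looking at the points $(a_i,i)$, we get
\begin{equation}\label{rep}
\Phi(\mathbf a):=Q_nF(\pi(\mathbf a))=\E\int F(\pi(\mathbf u))\prod_{i=1}^nK_{a_i}(du_i).
\end{equation}
For $n=2$ this gives
\begin{equation}\label{cov}
\E\sum_uK_a(\{u\})K_b(\{u\})=Q_2(\mathbf 0,\mathbf 1)+1_{\{a=b\}}\det Q_2 .
\end{equation}
In particular $\E\|K_a-K_b\|^2=2\det Q_2$ for $a\ne b$.

We now bound the mixed second differences of $\Phi$. Fix $i\ne j$ and the coordinates of $\mathbf u$ other than $u_i,u_j$, and let $V$ be the set of their values. Divide $[0,1]$ into cells, namely $V^c$ and the points of $V$. Then
$$F(\pi(\mathbf u))=\varphi(u_i,u_j)+r\,1_{\{u_i=u_j\notin V\}},$$
where $|r|\le1$, and $\varphi$ takes values in $[0,1]$ and depends only on the cells of its arguments. Let $D,D'$ be signed measures of total mass zero. The absolute masses of the cells under $D$ sum to at most
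$$2\sum_{v\in V}|D(\{v\})|\le2\sqrt{n-2}\,\|D\|,$$
and likewise for $D'$. Since $\varphi$ may be replaced by $\varphi-\frac12$,
$$\Big|\int F(\pi(\mathbf u))\,D(du_i)D'(du_j)\Big|\le\big(2(n-2)+1\big)\|D\|\,\|D'\|.$$
Take $D=K_a-K_b$ and $D'=K_{a'}-K_{b'}$, integrate the other coordinates, and apply the Cauchy-Schwarz inequality. We find that every second difference of $\Phi$ in two distinct coordinates is at most $4n\det Q_2$ in absolute value.

Consider next the first difference obtained by changing the $i$-th coordinate from $a$ to $b$. It vanishes when no other coordinate belongs to $\{a,b\}$, because the partition $\pi(\mathbf a)$ is then unchanged. One reaches this situation by modifying the other coordinates one at a time. Hence every first difference is at most $4n^2\det Q_2$ in absolute value. Two vectors differ in at most $n$ coordinates, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
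The family $Q=P_t$ is an exchangeable kernel with $\det Q_2=e^{-\gamma t}$. Proposition \ref{two} gives the upper bound in 1. The probabilities of $\{1\sim2\}$ starting from $\mathbf 1$ and from $\mathbf 0$ differ by $e^{-\gamma t}$, which gives the lower bound.

By 1, the action of $P_t$ on functions modulo constants has norm $O(e^{-\gamma t})$. So all the eigenvalues of the generator on this quotient have real part at most $-\gamma$. The function $1_{\{1\sim2\}}-c/\gamma$ is an eigenfunction for $-\gamma$. The assertion on $L^2(\rho)$ follows because the functions of finitely many integers are dense.

For 3, suppose first that $x$ and $x'$ have finite support and sum $1$. By \eqref{rep}, with the $a_i$ independent of law $x$, we may take for $X(t)$ the ranked atoms of $\sum_ax_aK_a$, and similarly for $X'(t)$. Since $\sum_a(x_a-x'_a)=0$, \eqref{cov} yields
$$\E\Big\|\sum_a(x_a-x_a')K_a\Big\|^2=e^{-\gamma t}\|x-x'\|^2 .$$
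Ranking does not increase $\ell^2$ distances. The general case follows by density and the Feller property, as $\|\cdot\|$ metrizes the compact space $\Sd$.
\end{proof}

\section{Mixing time and cutoff}

\subsection{The Lyapunov exponent}

Let $(\Pi(t),t\in\Z)$ be the stationary process observed at integer times. For $s\le t$ set
$$\beta_{s,t}=\sum_{A\in\Pi(s)}\ \sum_{B\in\Pi(t)}\big|\,|A\cap B|-|A|\,|B|\,\big| .$$
This random variable measures how unevenly the blocks of time $s$ have been spread over those of time $t$.

\begin{theorem}\label{cut}
Suppose that $\Pi$ coalesces quickly and fragments quickly.
\begin{enumerate}
\item There is a constant $\lambda\in[\gamma/2,\infty]$ such that $t^{-1}\log\beta_{0,t}\to-\lambda$ in probability as $t\to\infty$.
\item For every $\varepsilon\in(0,1)$,
$$\lim_{n\to\infty}\frac{\tmix(n,\varepsilon)}{\log n}=\frac1{2\lambda}.$$
In particular there is cutoff when $\lambda<\infty$. In that case typical initial states are as slow as the worst ones: for $0\le\tau<1/(2\lambda)$,
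$$\sum_{\pi\in\P_n}\rho_n(\pi)\,\|P_{\tau\log n}(\pi,\cdot)-\rho_n\|_{\TV}\to1 .$$
\item If $\nuf\ne0$, then $\lambda>\gamma/2$.
\end{enumerate}
\end{theorem}

The proof is in Section 5.

\subsection{Finiteness of the exponent}

A single merger can cancel an imbalance that is carried by two blocks. We shall see that $\lambda$ is finite when dislocations spread each imbalance over many blocks before this happens.

\begin{theorem}\label{fin}
Suppose that $\Pi$ coalesces quickly, and that for some $p>0$ one of the following holds.
\begin{enumerate}
\item $\nuf(s_2\ge v)\ge v^{-p}$ for small $v$, and $\int_{\{x_0<1/2\}}\log(1/x_0)\,d\nuc<\infty$.
\item $\nuf(s_2\ge v)\ge(\log\frac1v)^{p}$ for small $v$, and $\int_{\{x_0<1/2\}}x_0^{-a}\,d\nuc<\infty$ for all $a>0$.
\end{enumerate}
Then $\lambda<\infty$, and there is cutoff at time $(2\lambda)^{-1}\log n$.
\end{theorem}

We deduce this from a more flexible criterion, proved in Section 5. For $a>0$, $b\ge1$ and $v\in(0,1)$, let $J_v(s)=\#\{j\ge2:s_j\ge v\}$ and
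\begin{align*}
\sigma(b,v)&=\int\min\{1,J_v(s)/b\}\,\nuf(ds),\\
\psi_a(b)&=1+\ck b+\int_{\{x_0\ge1/2\}}\min\{1-x_0,bw\}\,d\nuc
+\int_{\{x_0<1/2\}}\min\{1/x_0,b\}^a\,d\nuc .
\end{align*}
The first function decreases with $b$ and the second increases.

\begin{proposition}\label{crit}
Let $\Pi$ coalesce quickly and fragment quickly. Suppose that there are $a>0$ and a continuous function $b(v)\in[1,1/v]$, defined for small $v$, such that
\begin{equation}\label{AB}
\lim_{v\to0}\frac{\sigma(b(v),v)}{\psi_a(b(v))}=\infty
\qquad\text{and}\qquad
\int_{0+}\ \sup_{b\ge b(v)}\frac{\psi_a(b)}{b^a}\ \frac{dv}v<\infty .
\end{equation}
Then $\lambda<\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{fin}]
In both cases $\nuf$ is infinite, and $\sigma(b,v)\ge\nuf(s_2\ge v)/b$.

In case 1 we may assume $p\le1$. Take $a=2$ and $b(v)=v^{-p/4}$. As $\psi_2(b)\le Cb^2$, the first condition in \eqref{AB} holds. Moreover
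$$b^{-2}\psi_2(b)\le\frac{1+c}b+\int_{\{x_0<1/2\}}\min\{1,(x_0b)^{-2}\}\,d\nuc .$$
The right side decreases with $b$. It is integrable against $db/b$ on $[1,\infty)$ by the logarithmic moment assumption, so the second condition holds.

In case 2 we have $\psi_a(b)\le C_ab$, and we take $a=1+6/p$ and $b(v)=(\log\frac1v)^{p/3}$.
\end{proof}

\subsection{Poisson-Dirichlet equilibria}

Let $0<\alpha<1$ and $\theta>-\alpha$. Take $\ck=\ce=0$, and let $\nuc$ be the image of $x^{-2}(1-x)^{\theta/\alpha}dx$ under $x\mapsto(x,0,\dots)$. Let $\nuf$ be Basdevant's measure $\mathrm{PD}(\alpha,-\alpha)$ \cite{Bas}. It is obtained by ranking
$$(y,(1-y)p_1,(1-y)p_2,\dots)$$
under the product of $\alpha y^{-\alpha}(1-y)^{-1}dy$ on $(0,1)$ and of the law $\mathrm{PD}(\alpha,0)$ for $(p_j)$. Bertoin \cite[Theorem 1]{BPD} proved that the paintbox law directed by $\mathrm{PD}(\alpha,\theta)$ is reversible for this EFC process.

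For $\alpha=0$ and $\theta>0$, take $\ck=1$, $\nuc=0$, $\ce=0$, and binary dislocations $(1-s,s)$ at rate $\theta\,ds/(s(1-s))$, $0<s<1/2$. A block splits into two given parts of sizes $k$ and $l$ at rate $\theta(k-1)!(l-1)!/(k+l-1)!$. Hence the Ewens law, which is directed by $\mathrm{PD}(0,\theta)$, satisfies detailed balance.

\begin{corollary}\label{pd}
The spectral gap of these processes, in $L^2(\rho)$ and on every $\P_n$ with $n\ge2$, is
$$\gamma=\frac{\alpha(1+\theta)}{(1-\alpha)(\alpha+\theta)}\quad(\alpha>0),\qquad\qquad\gamma=1+\theta\quad(\alpha=0).$$
They all have cutoff at time $(2\lambda)^{-1}\log n$, where $\gamma/2<\lambda<\infty$.
\end{corollary}

\begin{proof}
All these processes coalesce quickly and fragment quickly. For $\alpha=0$ we have $c=1$ and $f=\theta$, and case 2 of Theorem \ref{fin} applies.

For $\alpha>0$ we have $c=\alpha/(\alpha+\theta)$ and $f=\alpha/(1-\alpha)$. Choose $0<a<1+\theta/\alpha$, so that $\psi_a(b)\le C(1+\log b)$, and let $b(v)=(\log\frac1v)^{2/a}$. The integral in \eqref{AB} converges. Under $\mathrm{PD}(\alpha,0)$ the sequence $jp_j^\alpha$ has a positive limit almost surely, see \cite{BPD}. So with probability tending to one as $v\to0$, at least $b(v)$ of the $p_j$ exceed $\sqrt v$. Integrating over $1-y\in[\sqrt v,1/2]$ gives $\sigma(b(v),v)\ge C^{-1}\log\frac1v$, and Proposition \ref{crit} applies.
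\end{proof}

\noindent\textbf{Remark.} The classical $L^2$ bound misses this cutoff. The functions $1_{\{i\sim j\}}-c/\gamma$ are linearly independent eigenfunctions, so the chi-square distance to $\rho_n$, averaged over an initial state of law $\rho_n$, is at least $\binom n2e^{-2\gamma t}$. It stays large until time $(\gamma^{-1}-o(1))\log n$, and $\gamma^{-1}>(2\lambda)^{-1}$.

\subsection{Other regimes}

The next result shows that a logarithmic moment is needed in Theorem \ref{fin}. It also gives the order of the mixing time when coalescence is slow.

\begin{proposition}\label{other}
Let $\Pi$ be an EFC process and $\varepsilon\in(0,1)$.
\begin{enumerate}
\item If $\int\log\frac1{1-w}\,d\nuc=\infty$, then $\tmix(n,\varepsilon)=o(\log n)$.
\item If $\ck=0$ and $\mu:=\int\log(1/x_0)\,d\nuc<\infty$, then
$$\liminf_{n\to\infty}\frac{\tmix(n,\varepsilon)}{\log n}\ge\frac1{\mu+f}.$$
\end{enumerate}
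\end{proposition}

\begin{proof}
1. The coagulations with $w(x)>1/2$ occur at a finite rate. Let $\Sigma_t$ be the sum of $\log\frac1{1-w(x)}$ over those that occur before $t$. Given their times and their values $x$, the transition over $[0,t]$ is a product of exchangeable kernels, and its determinant on $\P_2$ is at most $e^{-\Sigma_t}$. By Proposition \ref{two},
$$d_n(t)\le\E\min\{1,4n^3e^{-\Sigma_t}\}.$$
The claim follows since $\Sigma_t/t\to\infty$ almost surely.

2. Start from a partition in which the pairs $\{2i-1,2i\}$, $i\le n/2$, are blocks. Use the Poissonian construction of \cite{Ber}, with each block indexed by its least element. Now let $\Sigma_t$ be the sum of $\log(1/x_0)$ over all coagulations before $t$, so that $\Sigma_t/t\to\mu$. A pair remains a block if it is never split and always falls in the dust. Given the times and values $x$ of the coagulations, these events are independent, each with probability $e^{-\Sigma_t-ft}$. At time $\tau\log n$, with $\tau<1/(\mu+f)$, the number of initial pairs that are blocks therefore tends to infinity in probability. Under $\rho_n$ its mean is at most $1$, because by exchangeability a given pair is a block with probability at most $1/(n-1)$.
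\end{proof}

Together with Theorems \ref{gap} and \ref{fin}, this gives the following dichotomy.

\begin{corollary}
Suppose that the coalescent part is a $\Lambda$-coalescent, that is, $\nuc(x_2>0)=0$ and $\Lambda(dx)=\ck\delta_0(dx)+x^2\nuc(x_1\in dx)$. Suppose also that $\nuf(s_2\ge v)\ge v^{-p}$ for some $p>0$ and all small $v$. If
$$\int\log\frac1{1-x}\,\Lambda(dx)=\infty,$$
the mixing time is $o(\log n)$. Otherwise it is of order $\log n$, and there is cutoff as soon as $\int x^{-1}\Lambda(dx)=\infty$.
\end{corollary}

We do not know whether there is cutoff in the setting of part 2 of Proposition \ref{other}, and we have no closed formula for $\lambda$.

\section{Proofs}

From now on $\Pi$ coalesces quickly and fragments quickly. In Sections 5.1 and 5.2 the stationary process is observed at integer times only.

\subsection{Proof of Theorem \ref{cut}, part 1}

Give independent uniform labels to all the blocks of all the partitions $\Pi(t)$, $t\in\Z$. Let $Y_i(t)$ be the label of the block of $i$, and let $\F_s$ be generated by the $Y_i(t)$ with $i\in\N$ and $t\le s$. The paths $Y_1,Y_2,\dots$ are exchangeable. So they are independent with common law $\bP$, given a random probability measure $\bP$. We write $Y$ for a path of law $\bP$.

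Since $\Pi(t)$ has no dust, the law $X_t$ of $Y(t)$ under $\bP$ is purely atomic. Its atoms are the labels of the blocks, of which there are infinitely many, and their masses are the frequencies. For an atom $y$ of $X_s$ put $\bP_{s,y}=\bP(\,\cdot\mid Y(s)=y)$.

\begin{lemma}\label{markov}
Almost surely, $\bP$ is the law of a time-inhomogeneous Markov chain.
\end{lemma}

\begin{proof}
Fix $r\le s<t$ and $i\in\N$. Let $B$ be the block of $i$ at time $s$, and let $B'\subseteq B$ be the set of $j$ such that $Y_j=Y_i$ on $[r,s]$. Both sets are infinite and $\F_s$-measurable. Given $\F_s$, the restrictions to $(s,t]$ of the paths $Y_j$, $j\in B$, are exchangeable. Their empirical distributions along $B$ and along $B'$ thus have the same limit. By the law of large numbers given $\bP$, these two limits are the laws of $Y$ on $(s,t]$ conditioned on $Y(s)=Y_i(s)$ and on $Y=Y_i$ on $[r,s]$ respectively. Finally, every path on $[r,s]$ of positive $\bP$-probability is followed by some $i$.
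\end{proof}

We will use the following observation. Suppose that distinct integers $i_1,\dots,i_n$ are chosen as functions of $(Y_i(s))_{i\in\N}$. Then:
\begin{itemize}
\item[(a)] given $\F_s$, the partition they induce evolves after time $s$ with the semigroup $(P_t)$;
\item[(b)] given $\bP$ and $(Y_i(s))_{i\in\N}$, their paths are independent with laws $\bP_{s,Y_{i_j}(s)}$.
\end{itemize}

Define $K_{s,t}(y,z)=\bP_{s,y}(Y(t)=z)$ and $R_{s,t}(y,z)=K_{s,t}(y,z)-X_t(z)$. By Lemma \ref{markov}, for $s\le t\le u$,
$$R_{s,u}=K_{s,t}R_{t,u}=R_{s,t}K_{t,u}=R_{s,t}R_{t,u}.$$
It follows that $\beta_{s,t}=\sum_{y,z}X_s(y)|R_{s,t}(y,z)|$ decreases when the interval $[s,t]$ grows.

Let $D_t=K_{0,t}(y,\cdot)-K_{0,t}(y',\cdot)$, where $y,y'$ label the first two blocks of $\Pi(0)$. Expanding the power and using (a) and (b), we get
\begin{equation}\label{mom}
\E\|D_t\|^{2m}=\sum_{\mathbf a\in\{1,2\}^{2m}}(-1)^{a_1+\dots+a_{2m}}\,
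P_t\big(\pi(\mathbf a),\{2i-1\sim2i\text{ for all }i\le m\}\big).
\end{equation}
These moments determine the law of the bounded variable $\|D_t\|$. The same formula holds for any two distinct blocks, and conditionally on $(Y_i(0))_{i\in\N}$. Since $X_t=X_sK_{s,t}$, convexity and the case $m=1$ give
\begin{equation}\label{rows}
\E\sum_yX_s(y)\|R_{s,t}(y,\cdot)\|\le\E\|D_{t-s}\|\le\sqrt2\,e^{-\gamma(t-s)/2}.
\end{equation}

The next lemma says that an integer quickly finds a macroscopic block, wherever it starts. Its proof adapts the balance equations of \cite[Section 6]{Ber} to a finite time interval.

\begin{lemma}\label{big}
For every $\eta>0$ there is $\kappa\in(0,1)$ such that, for all $i$ and $s$,
$$\Prob\big(X_{s+1}(Y_i(s+1))<\kappa\mid\F_s\big)\le\eta\quad\text{a.s.}$$
\end{lemma}

\begin{proof}
Run the chain on $[m+1]$, in continuous time, from any state. Let $I_t$ be the event that $m+1$ is a singleton, and let $Z_t$ be the number of blocks that meet $[m]$. Fix $b$ with $2\le b<m$.

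The integer $m+1$ becomes a singleton at rate at most $f$, since it must be separated from a given member of its block. When it is a singleton and $Z_t\ge b$, it ceases to be one at rate at least
$$\zeta(b)=\ck b+\int\sum_{j\ge1}x_j\big(1-(1-x_j)^b\big)\,d\nuc .$$
The forward equation gives
$$\zeta(b)\int_0^1\Prob(I_t,\ Z_t\ge b)\,dt\le1+f .$$

A block of size $k\ge2$ splits at rate $f_k=\ce k+\int(1-\sum_{j\ge1}s_j^k)\,d\nuf$. So when $Z_t<b$, the variable $Z_t\wedge b$ jumps up at rate at least $f_{\lceil m/b\rceil}$. Its mean rate of decrease is always at most $cb^2$, because the decrease is at most the number of merging pairs among $Z_t\wedge b$ chosen blocks. Hence
$$f_{\lceil m/b\rceil}\int_0^1\Prob(Z_t<b)\,dt\le b+cb^2 .$$

Our two assumptions say that $\zeta(b)\to\infty$ and $f_k\to\infty$. Therefore $\int_0^1\Prob(I_t)\,dt\to0$ as $m\to\infty$, uniformly in the initial state. Also $\Prob(I_1)\le\Prob(I_t)+f\cdot(1-t)$. Averaging over $t$ in a short interval ending at $1$, we see that the maximum $\delta_m$ of $\Prob(I_1)$ over initial states tends to $0$.

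Return to the stationary process. Given $\F_s$, the block of $i$ at time $s+1$ misses a fixed set of $m$ other integers with probability at most $\delta_m$. Average over all such sets contained in $[M]$ and let $M\to\infty$. We obtain
$$\E\big[(1-X_{s+1}(Y_i(s+1)))^m\mid\F_s\big]\le\delta_m .$$
It suffices to choose $m$ with $2\delta_m\le\eta$, and $\kappa=1/(2m)$.
\end{proof}

Fix an integer $L\ge1$, and let $\kappa$ correspond to $\eta=e^{-2L}$. Put
$$S_t=\{y:X_t(y)\ge\kappa\},\qquad T_s=\min\{t\ge s:Y(t)\in S_t\}.$$
Note that $\#S_t\le1/\kappa$. Iterating Lemma \ref{big} shows that, for every $\F_s$-measurable integer $i$,
\begin{equation}\label{avoid}
\Prob\big(Y_i(u)\notin S_u\text{ for }s<u\le s+\ell\big)\le e^{-2L\ell}.
\end{equation}

We now use two standard devices for Markov chains \cite{MT}, the first-entrance last-exit decomposition and weighted norms, in the random environment $\bP$. For $\ell\ge1$ and $t>2\ell$ let
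$$\Delta=\Delta_{\ell,t}=\max\big\{|R_{s,u}(y,z)|:\ 0\le s\le\ell,\ t-\ell\le u\le t,\ y\in S_s,\ z\in S_u\big\},$$
with $\max\emptyset=0$. By the monotonicity of $\beta$ and by \eqref{rows},
\begin{equation}\label{Delta}
\Delta\le\kappa^{-1}\beta_{\ell,t-\ell},\qquad
\E\Delta\le\kappa^{-1}(\ell+1)^2\sup_{r\ge t-2\ell}\E\|D_r\| .
\end{equation}
Stopping the chain at $T_0\wedge\ell$ gives, for every atom $y$ of $X_0$,
\begin{equation}\label{first}
|R_{0,u}(y,z)|\le\Delta+\bP_{0,y}(T_0>\ell),\qquad t-\ell\le u\le t,\ z\in S_u .
\end{equation}
For the same pairs $(u,z)$, let $M_{u,z}=\bP_{u,z}(Y(t)\in\cdot\,,\ T_{u+1}>t)$. Decomposing at the last $u\in[t-\ell,t]$ with $Y(u)\in S_u$, we get
\begin{equation}\label{last}
K_{0,t}(y,\cdot)=\sum_{u,z}K_{0,u}(y,z)M_{u,z}+\varrho_y,\qquad
X_t=\sum_{u,z}X_u(z)M_{u,z}+\varrho .
\end{equation}
Here $\varrho_y=\bP_{0,y}(Y(t)\in\cdot\,,\ T_{t-\ell}>t)$, and $\varrho$ is defined in the same way under $\bP$.

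Introduce the weights
$$V_s(y)=\bE_{s,y}\,e^{L(T_s-s)}\ge1,\qquad W_s=\sum_yX_s(y)V_s(y).$$
By \eqref{avoid}, $\E W_0<\infty$. The Markov property gives
\begin{equation}\label{drift}
K_{s,s+1}V_{s+1}=e^{-L}V_s\ \text{ outside }S_s,\qquad K_{s,s+1}V_{s+1}\le W_{s+1}/\kappa\ \text{ on }S_s .
\end{equation}
The operator norms
$$\mathcal N_{s,t}=\sup_y\frac1{V_s(y)}\sum_z|R_{s,t}(y,z)|\,V_t(z)$$
are stationary and submultiplicative, and $\mathcal N_{0,1}\le3W_1/\kappa$. They do not depend on the labels. The process $(\Pi(t),t\in\Z)$ is ergodic, since all its finite restrictions are mixing. By Kingman's subadditive ergodic theorem \cite{Kin}, there is a constant $\lambda_L\in(-\infty,\infty]$ with
$$t^{-1}\log\mathcal N_{0,t}\to-\lambda_L\quad\text{a.s.}$$
Set $\lambda=\sup_L\lambda_L$. As $\beta_{0,t}\le W_0\mathcal N_{0,t}$ for each $L$,
\begin{equation}\label{upper}
\limsup_{t\to\infty}t^{-1}\log\beta_{0,t}\le-\lambda\quad\text{a.s.}
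\end{equation}

For the converse, let $\overline W=\kappa^{-1}(W_0+\dots+W_t)$, which is almost surely $O(t)$. From \eqref{drift} we get $K_{0,u}V_u\le\overline WV_0$ for $u\le t$. The definition of $V$ then gives
$$\varrho_y(V_t)\le e^{-L\ell}\,\overline WV_0(y),\qquad\varrho(V_t)\le e^{-L\ell}\,\overline W,\qquad\bP_{0,y}(T_0>\ell)\le e^{-L\ell}V_0(y).$$
Moreover $M_{t,z}(V_t)=1$, and $M_{u,z}(V_t)\le K_{u,u+1}V_{u+1}(z)\le W_{u+1}/\kappa$ for $u<t$. Thus $\sum_{u,z}M_{u,z}(V_t)\le\overline W/\kappa$. Subtracting the two identities \eqref{last} and using \eqref{first}, we obtain
\begin{equation}\label{key}
\mathcal N_{0,t}\le\kappa^{-1}\,\overline W\,\big(\Delta_{\ell,t}+3e^{-L\ell}\big).
\end{equation}

Take $\ell=\lfloor\delta t\rfloor$ with $0<\delta<1/4$. If $\E\|D_t\|=O(e^{-\lambda_0t})$ for some $\lambda_0>0$, then \eqref{Delta} and \eqref{key} give $\lambda_L\ge\min\{L\delta,(1-2\delta)\lambda_0\}$. Letting $L\to\infty$ and then $\delta\to0$, we have shown that
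\begin{equation}\label{annealed}
\E\|D_t\|=O(e^{-\lambda_0t})\quad\Longrightarrow\quad\lambda\ge\lambda_0 .
\end{equation}
In particular $\lambda\ge\gamma/2$.

If $\lambda=\infty$, \eqref{upper} completes the proof. Otherwise choose $L$ with $L\delta>\lambda+1$. Since $\lambda_L\le\lambda$, \eqref{key} implies that almost surely
\begin{equation}\label{lower}
\Delta_{\lfloor\delta t\rfloor,t}\ge e^{-(\lambda+\delta)t}\quad\text{for all large }t .
\end{equation}
By \eqref{Delta} and stationarity, $\beta_{0,t-2\lfloor\delta t\rfloor}\ge\kappa e^{-(\lambda+\delta)t}$ with probability tending to one. The sequence $t-2\lfloor\delta t\rfloor$ takes all large integer values, and $\delta$ is arbitrary. With \eqref{upper}, this proves part 1. \qed

\subsection{Proof of Theorem \ref{cut}, part 2}

\emph{Upper bound.} Fix $0<\lambda'<\lambda$ and $0<\delta<1/4$. Put
$$t=\Big\lceil\frac{\log n}{2\lambda'(1-2\delta)}\Big\rceil,\qquad\ell=\lfloor\delta t\rfloor,$$
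and choose $L$, independent of $n$, so large that $ne^{-2L\ell}\to0$. By part 1 and \eqref{Delta}, $n\Delta^2\to0$ in probability.

For finite atomic measures let $H^2(\xi,\xi')=\sum_z(\sqrt{\xi(z)}-\sqrt{\xi'(z)})^2$. This function of the pair $(\xi,\xi')$ is convex and homogeneous, hence subadditive. For $z\in S_u$ we have
$$\big(\sqrt{K_{0,u}(y,z)}-\sqrt{X_u(z)}\big)^2\le\kappa^{-2}R_{0,u}(y,z)^2X_u(z).$$
As $\sum_{u,z}X_u(z)M_{u,z}(1)\le1$, it follows from \eqref{first} and \eqref{last} that
\begin{equation}\label{hell}
H^2(K_{0,t}(y,\cdot),X_t)\le2\kappa^{-2}\Delta^2+2\kappa^{-2}\bP_{0,y}(T_0>\ell)+\varrho_y(1)+\varrho(1).
\end{equation}

Let $\pi\in\P_n$. The partition $\Pi(0)$ has infinitely many infinite blocks, so we can choose distinct integers $i_1,\dots,i_n$, as functions of $\Pi(0)$, on which it induces $\pi$. Put $y_j=Y_{i_j}(0)$. By (a) and (b), $P_t(\pi,\cdot)$ is the mean of the image of $\bigotimes_jK_{0,t}(y_j,\cdot)$ under $\mathbf u\mapsto\pi(\mathbf u)$. In the same way $\rho_n$ is the mean of the image of $X_t^{\otimes n}$. The total variation distance between these two product measures is at most
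$$\Big(\sum_{j=1}^nH^2(K_{0,t}(y_j,\cdot),X_t)\Big)^{1/2}.$$
By (b) and \eqref{avoid}, each of $\bP_{0,y_j}(T_0>\ell)$, $\varrho_{y_j}(1)$ and $\varrho(1)$ has mean at most $e^{-2L\ell}$. Hence \eqref{hell} gives
$$d_n(t)\le\E\min\big\{1,\kappa^{-1}\sqrt{2n}\,\Delta\big\}+2\kappa^{-1}\big(ne^{-2L\ell}\big)^{1/2}\longrightarrow0 .$$
Now let $\lambda'\uparrow\lambda$ and $\delta\downarrow0$.

\medskip

\emph{Lower bound.} Suppose that $\lambda<\infty$. Fix $0<\delta<1/4$ and $L$ with $L\delta>\lambda+1$, and put
$$t=\Big\lfloor\frac{(\frac12-\delta)\log n}{\lambda+\delta}\Big\rfloor,\qquad\ell=\lfloor\delta t\rfloor .$$
Let $E_n$ be the event that, for some $s\in[0,\ell]$ and $u\in[t-\ell,t]$, there are blocks $A$ of $\Pi_{|[n]}(s)$ and $B$ of $\Pi_{|[n]}(u)$ with
$$\#A\ge\frac{\kappa n}2,\qquad\#B\ge\frac{\kappa n}2,\qquad\Big|\#(A\cap B)-\frac{\#A\,\#B}n\Big|\ge n^{(1+\delta)/2}.$$
By \eqref{lower}, with probability tending to one there are such times $s,u$ and labels $y\in S_s$, $z\in S_u$, chosen as functions of $\bP$, for which
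$$\big|\bP(Y(s)=y,\,Y(u)=z)-X_s(y)X_u(z)\big|\ge\kappa n^{-1/2+\delta}.$$
Given $\bP$, the three corresponding cardinals are binomial variables with variance at most $n$. By Chebyshev's inequality, $\Prob(E_n)\to1$.

Now make the two segments $(\Pi_{|[n]}(s))_{0\le s\le\ell}$ and $(\Pi_{|[n]}(u))_{t-\ell\le u\le t}$ independent, keeping their laws. The second segment is exchangeable, so we may apply to it an independent uniform permutation of $[n]$. Condition on the two segments before this permutation. Each $\#(A\cap B)$ is then hypergeometric, with mean $\#A\,\#B/n$ and variance at most $n$. There are at most $(2/\kappa)^2(\ell+1)^2$ pairs to consider. So $E_n$ now has probability at most $(2/\kappa)^2(\ell+1)^2n^{-\delta}$, which tends to $0$.

The total variation distance between the joint law of the segments and the product of their laws therefore tends to $1$. By the Markov property this distance equals
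$$\sum_\pi\rho_n(\pi)\|P_{t-2\ell}(\pi,\cdot)-\rho_n\|_{\TV}.$$
This quantity is at most $d_n(t-2\ell)$, and it decreases with the time parameter. Letting $\delta\downarrow0$ finishes the proof. \qed

\subsection{Proof of Proposition \ref{crit}}

We first reduce to processes with finitely many blocks. For $N\ge2$, restrict $\nuf$ to $\{s_1\le1-1/N\}$. Modify each $s$ by keeping its terms of size at least $1/N$ and cutting the rest of the unit mass into $N$ equal parts. Then add the mass $\ce N$ at $(1-1/N,1/N,0,\dots)$, and call $\nu_N$ the resulting finite measure. Consider the EFC process with the same coalescent part as $\Pi$, no erosion, and dislocation measure $\nu_N$. It has two properties.
\begin{itemize}
\item Its transition rates on each $\P_n$ converge to those of $\Pi$ as $N\to\infty$. This follows from dominated convergence, because a modified paintbox splits $[n]$ with probability at most $2n(1-s_1)$. In particular $\int(1-s_1)\,d\nu_N$ is bounded.
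\item For $v\ge1/N$, its function $\sigma(b,v)$ is at least that of $\Pi$.
\end{itemize}

Start this process from two infinite blocks. Attach to each block of time $t$ the difference between its relative frequencies in the two initial blocks. This gives a finite vector $D^N_t$, with zero sum and $\|D^N_t\|\le2$. It is a jump process started from $(1,-1)$. Coordinates are added when their blocks merge, and at rate $\nu_N(ds)$ a coordinate $z$ is replaced by $(s_1z,s_2z,\dots)$. We denote the generator by $\A$, and note that it commutes with dilations. The number of coordinates is dominated by a branching process with bounded offspring, and the jump rate is at most quadratic in this number. So Dynkin's formula holds for bounded functions. Formula \eqref{mom} also holds for $D_t^N$, with the corresponding transition matrices. Hence
\begin{equation}\label{approx}
\|D^N_t\|\to\|D_t\|\quad\text{in law as }N\to\infty .
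\end{equation}

Let $h(z)=z^2/(1+z^2)$. For a finite vector $\mathbf z=(z_y)$ and $0\le q\le1/2$, define
$$G=\sum_yh(z_y),\qquad\Theta_q(\mathbf z)=\prod_y(1-qh(z_y)),\qquad\Theta(\mathbf z)=a2^a\int_0^{1/2}\Theta_q(\mathbf z)\,q^{a-1}dq .$$
Thus $G$ is a smoothed count of the large coordinates. We have $e^{-2qG}\le\Theta_q\le e^{-qG}$, so $\Theta$ is comparable to $(1+G)^{-a}$. Also $1-G\le\Theta\le1$. Below, the constants $C$ depend on $a$ and on the characteristics of $\Pi$, but not on $N$ or $\mathbf z$. Note that \eqref{AB} forces $\nuc(x_0<1/2)<\infty$.

\begin{lemma}\label{lyap}
With $b=1+G$, we have $\A\Theta(\mathbf z)\le C\min\{G,\,b^{-a}\psi_a(b)\}$. If $v\ge1/N$ and $\max_y|z_y|\ge1/v$, then
$$\A\Theta(\mathbf z)\le b^{-a}\big(C\psi_a(b)-C^{-1}\sigma(b,v)\big).$$
\end{lemma}

\begin{proof}
\emph{Coalescence.} The function $\phi=1-qh$ is at least $1/2$. It is the characteristic function of a variable which has the standard Laplace law with probability $q$ and is zero otherwise. Let $\xi_1,\xi_2,\dots$ be independent copies of this variable. Let $\mathbf z'$ be obtained from $\mathbf z$ by an $x$-paintbox coagulation. Attach $\xi_j$ to box $j$ and average first over the choice of boxes, as in the duality between coalescents and Fleming-Viot processes \cite{BLG}. This gives
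$$\E\,\Theta_q(\mathbf z')=\E\prod_y\Big(x_0\phi(z_y)+\sum_{j\ge1}x_je^{\mathrm iz_y\xi_j}\Big).$$
The product has modulus at most $\Theta_{x_0q}(\mathbf z)\le\Theta^*:=e^{-x_0qG}$. Integrating in $q$ yields a first bound,
\begin{equation}\label{c1}
\E\,\Theta(\mathbf z')\le\min\{1,\,x_0^{-a}\Theta(\mathbf z)\}.
\end{equation}

For a second bound, write the factor of index $y$ as $\phi(z_y)(1+\omega_y)$, where
$$\omega_y=\frac1{\phi(z_y)}\sum_{j\ge1}x_j\big(e^{\mathrm iz_y\xi_j}-\phi(z_y)\big).$$
Put $U=\sum_y\mathrm{Re}\,\omega_y$ and $U'=\frac12\sum_y|\omega_y|^2$. Then $\E U=0$. Since $\E|\omega_y|^2=w(1-\phi(z_y)^2)/\phi(z_y)^2$, we have $\E U'\le4wqG$. The inequality $1-\cos z\xi\le(4+\xi^2)h(z)1_{\{\xi\ne0\}}$ gives
$$\E U^2=w\,\mathrm{Var}\Big(\sum_y\frac{1-\cos z_y\xi_1}{\phi(z_y)}\Big)\le CwqG^2 .$$
As $|1+\omega|\le\exp(\mathrm{Re}\,\omega+|\omega|^2/2)$, the modulus of the product is at most $\chi(U+U')$, where $\chi(r)=\min\{\Theta^*,\Theta_q(\mathbf z)e^r\}$. The function $\chi$ is $\Theta^*$-Lipschitz, and $\chi(r)\le\Theta_q(\mathbf z)(1+r)+\Theta^*r^2/2$ because $\Theta_q(\mathbf z)\le\Theta^*$. Therefore
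$$\E\,\Theta_q(\mathbf z')-\Theta_q(\mathbf z)\le Cwq(G+G^2)e^{-x_0qG}.$$
For $x_0\ge1/2$, integration in $q$ gives
\begin{equation}\label{c2}
\E\,\Theta(\mathbf z')-\Theta(\mathbf z)\le CwG\,b^{-a}.
\end{equation}
Take $x=(r,0,\dots)$ in \eqref{c2}, divide by $r^2$ and let $r\to0$. This shows that the Kingman part of $\A\Theta$ is at most $C\ck Gb^{-a}$. When $x_0<1/2$ we also have the trivial bound $\E\,\Theta(\mathbf z')-\Theta(\mathbf z)\le G$. Together with \eqref{c1} and \eqref{c2}, these estimates show that coalescence contributes at most $C\min\{G,b^{-a}\psi_a(b)\}$.

\emph{Fragmentation.} We have $h(s_1z)\ge s_1^2h(z)$. So splitting $z_y$ according to $s$ multiplies $\Theta_q$ by at most
$$1+2q(1-s_1^2)h(z_y)-\Big(1-\prod_{j\ge2}(1-qh(s_jz_y))\Big).$$
After summation over $y$ and integration in $s$ and $q$, the second term contributes at most $CGb^{-a-1}$ to $\A\Theta$. The bracket is nonnegative, which proves the first assertion. If $|z_y|\ge1/v$, the bracket is at least $1-e^{-qJ_v(s)/2}$. Keep only this coordinate and the values $q\in[\frac1{4b},\frac1{2b}]$, for which $\Theta_q\ge e^{-1}$. The bracket then lowers $\A\Theta$ by at least $C^{-1}b^{-a}\sigma(b,v)$.
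\end{proof}

Let $r=\|\mathbf z\|$ and $v=r^{-1/2}$, and suppose that $r_0\le r\le N^2$, where $r_0\ge4$ is a large constant. If $1+G\le b(v)$, then $G\le r^{1/2}$ and
$$1+\max_yz_y^2\ge r^2/G\ge r^{3/2},$$
so that $\max_y|z_y|\ge1/v$. Lemma \ref{lyap}, the monotonicity of $\sigma$ and $\psi_a$, and the first condition in \eqref{AB} then give $\A\Theta(\mathbf z)\le0$. If $1+G>b(v)$, the lemma gives $\A\Theta(\mathbf z)\le C\sup_{b\ge b(v)}b^{-a}\psi_a(b)$. For $r<r_0$ it gives $\A\Theta(\mathbf z)\le Cr^2$. By the second condition in \eqref{AB}, there is thus a function $\Upsilon\ge0$, independent of $N$, with $\Upsilon(0)=0$ and
$$\A\Theta(\mathbf z)\le\Upsilon(\|\mathbf z\|)\quad\text{for }\|\mathbf z\|\le N^2,\qquad I:=\int_0^\infty\Upsilon(r)\frac{dr}r<\infty .$$

We apply this at all scales at once. Fix $M>0$ and $t\in\N$, and take $N^2\ge2e^{Mt}$. By Dynkin's formula and Fubini's theorem,
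$$\int_{e^{-Mt}}^1\Big(\E\,\Theta(D^N_t/u)-\Theta(D^N_0/u)\Big)\frac{du}u
\le\int_0^t\E\int_0^\infty\Upsilon(\|D^N_s\|/u)\frac{du}u\,ds\le It .$$
For $u\le1$ we have $\Theta(D^N_0/u)\le\vartheta:=\Theta((1,-1))<1$. On the event $\{\|D_t^N\|<e^{-2Mt}\}$ we have $\Theta(D_t^N/u)\ge1-e^{-2Mt}$ for all $u\ge e^{-Mt}$. Dividing by $Mt$, we obtain
$$(1-e^{-2Mt})\,\Prob\big(\|D^N_t\|<e^{-2Mt}\big)\le\vartheta+I/M .$$
By \eqref{approx} the same inequality holds for $D_t$. Choose $M$ with $\vartheta+I/M<1$. Then $\|D_t\|\ge e^{-2Mt}$ with a probability that stays bounded away from $0$ as $t\to\infty$. On the other hand, if $y,y'$ are the labels in the definition of $D_t$,
$$\|D_t\|\le\frac{\beta_{0,t}}{\min\{X_0(y),X_0(y')\}} .$$
Part 1 of Theorem \ref{cut} now gives $\lambda\le2M$. \qed

\subsection{Proof of Theorem \ref{cut}, part 3}

We use the processes $D^N$ of the previous subsection, whose construction did not involve \eqref{AB}. Let $\gamma_N$ be the value of $c+f$ for the $N$-th of them, so that $\gamma_N\to\gamma$. For a vector $\mathbf z\ne0$ with zero sum, $\sum_{y\ne y'}z_yz_{y'}=-\|\mathbf z\|^2$, and hence $\A\|\mathbf z\|^2=-\gamma_N\|\mathbf z\|^2$. The identity $2(r-1)=(r^2-1)-(r-1)^2$ then gives
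$$\A\|\mathbf z\|=-\tfrac12\big(\gamma_N+\Gamma_N(\mathbf z)\big)\|\mathbf z\|,$$
where $\Gamma_N(\mathbf z)$ is the integral of $(\|\mathbf z'\|/\|\mathbf z\|-1)^2$ against the rate of the jumps $\mathbf z\to\mathbf z'$.

We claim that $\Gamma_N\ge\Gamma$ for all large $N$, with a constant $\Gamma>0$. If not, there are unit vectors $\mathbf z^N$ with zero sum such that $\Gamma_N(\mathbf z^N)\to0$ along a subsequence. The dislocations of the largest coordinate contribute at least
$$\tfrac14\max_y|z^N_y|^4\int(1-w)^2\,d\nu_N .$$
Since $\nuf\ne0$, Fatou's lemma shows that $\max_y|z_y^N|\to0$. The contribution of the Kingman part then tends to $\ck/2$, so $\ck=0$. In an $x$-paintbox coagulation with $0<x_1<1$, the sum of the coordinates sent to the first box converges in law to a centred Gaussian variable of variance $x_1(1-x_1)$. So $\|\mathbf z'\|>2$ with a probability whose lower limit is positive. If $x_1=1$, then $\mathbf z'=0$. Fatou's lemma now forces $\nuc=0$, which contradicts quick coalescence. The claim is proved.

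It follows that $\E\|D_t^N\|\le\sqrt2\,e^{-(\gamma_N+\Gamma)t/2}$ for large $N$. By \eqref{approx} and \eqref{annealed}, $\lambda\ge(\gamma+\Gamma)/2$. \qed

\end{document}
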